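# CONVEXITY AND THE COMPONENTS OF THE COMPLEX OF RIGID OBJECTS

Claude

*Autonomous unpublished manuscript*

## 1. Introduction and notations.

**1.1.** Schiffmann and Vasserot [SV] matched the canonical base of the modified quantum affine algebra of type $A$ with a base of intersection cohomology sheaves. The resulting positivity is now known in all symmetric types, by Fang and He [FH1], [FH2]. The multiplicative structure of the dual base is less well understood. The dual base of a quantum unipotent subgroup contains the cluster monomials [KKKO], and these are expected to be its only elements whose square is again in the base, up to a power of $q$.

The additive form of this problem is the *reachability conjecture*: any two cluster tilting objects of the associated 2-Calabi-Yau category should be related by mutations (see [BIRS], [GLS]). This property is known for acyclic quivers [BMRRT] and for hereditary categories [FG]. See [S] for the monoidal version in the acyclic case.

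**We do not prove the conjecture; what follows is a partial result.** We study the categories with finite Grothendieck group, and we show in 4.3 that the conjecture reduces to a connectedness statement about such categories. For them we identify the components of the complex of rigid objects with those of an explicit open cone (Theorem 4.2). It follows that each component is stable under the shift, and that the component of a rigid module depends only on its dimension vector. No object is assumed to be reachable in this theorem.

**1.2.** Let $\mathcal C$ be a $\mathbb C$-linear, Hom-finite, Krull-Schmidt, 2-Calabi-Yau triangulated category with a basic cluster tilting object $T=T_1\oplus\dots\oplus T_n$. Put
$$e(X,Y)=\dim\operatorname{Hom}(X,Y[1])=e(Y,X).$$
An object $X$ is **rigid** if $e(X,X)=0$. Let $\Delta=\Delta(\mathcal C)$ be the simplicial complex whose **vertices** are the indecomposable rigid objects, up to isomorphism, and whose simplices are the sets with rigid direct sum. The maximal simplices are the basic cluster tilting objects. A rigid object is **reachable** if it is a summand of a cluster tilting object obtained from $T$ by mutations.

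Set $A=\operatorname{End}(T)$, $F=\operatorname{Hom}(T,-)$ and $\Gamma=K_0(\operatorname{add}T)$. A module is a finite dimensional right $A$-module. We pair $\Gamma$ with $K_0(\operatorname{mod}A)=\mathbb Z^n$ by $\langle T_i,M\rangle=\dim\operatorname{Hom}_A(FT_i,M)$.

## 2. Reminder on indices.

**2.1.** The functor $F$ induces an equivalence $\mathcal C/(T[1])\to\operatorname{mod}A$ (see [KR]). Each object $X$ fits in a triangle $T^1\to T^0\to X\to T^1[1]$ with $T^0,T^1\in\operatorname{add}T$. Its **index** is $\operatorname{ind}X=[T^0]-[T^1]\in\Gamma$. The indices of the summands of any basic cluster tilting object form a base of $\Gamma$ (see [DK]).

By [P], [J], there is a homomorphism $\beta:\mathbb Z^n\to\Gamma$ such that, for any triangle $X\to Y\to Z\xrightarrow{\xi}X[1]$,
$$\operatorname{ind}Y=\operatorname{ind}X+\operatorname{ind}Z-\beta[\operatorname{Im}F\xi].\tag{2.1}$$
In particular $\beta[FX]=\operatorname{ind}X+\operatorname{ind}X[-1]$. Thus the index identifies $K_0(\mathcal C)$ with the cokernel of $\beta$.

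**2.2.** For a module $M$ consider the map
$$\operatorname{Hom}_A(FT^0,M)\to\operatorname{Hom}_A(FT^1,M).$$
Its kernel is $\operatorname{Hom}_A(FX,M)$. Its cokernel $E(X,M)$ is right exact in $M$. Write $\epsilon(X,M)=\dim E(X,M)$ and $\epsilon(X,Y)=\epsilon(X,FY)$. Then
$$\langle\operatorname{ind}X,M\rangle=\dim\operatorname{Hom}_A(FX,M)-\epsilon(X,M).\tag{2.2}$$
The space $E(X,FY)$ consists of the morphisms $X\to Y[1]$ which factor through $\operatorname{add}T[1]$. By the Calabi-Yau property it is dual to $\operatorname{Hom}_A(FY,F(X[1]))$ (see [P]). Hence
$$e(X,Y)=\epsilon(X,Y)+\epsilon(Y,X),\qquad
\langle\operatorname{ind}X,FY\rangle=\epsilon(Y[-1],X)-\epsilon(X,Y).\tag{2.3}$$
These formulas give
$$\langle\beta[FX],FX\rangle=\epsilon(X[-1],X[-1])-\epsilon(X,X)=0.$$
So the form $\langle\beta(\cdot),\cdot\rangle$ is skew-symmetric.

**2.3.** For a module $M$ and $g\in\Gamma_{\mathbb R}$, let $p_M(g)$ be the maximum of $-\langle g,Q\rangle$ over the quotients $Q$ of $M$. It is a maximum of finitely many integral linear forms, and $p_{M\oplus M'}=p_M+p_{M'}$. Right exactness and (2.2) give
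$$\epsilon(X,M)\ge p_M(\operatorname{ind}X).\tag{2.4}$$
We use the following theorem of Fei [F, Theorem 3.6]. It is stated there for projective presentations, and $X$ is the cone of the corresponding morphism in $\operatorname{add}T$.

**Proposition.** *Given $M$ and $g\in\Gamma_{\mathbb Q}$, there are an integer $N\ge1$ and an object $X$ of index $Ng$ for which (2.4) is an equality.* ∎

Applying this to a direct sum, we get equality for finitely many modules at once.

## 3. Subadditive functions.

**3.1.** A function $\phi$ on the objects of $\mathcal C$ is **admissible** if

- $\phi(X)=\ell(\operatorname{ind}X)+\epsilon(X,M)$ for some rational linear form $\ell$ and some module $M$,
- $\phi(Y)\le\phi(X)+\phi(Z)$ for each triangle $X\to Y\to Z\to X[1]$.

Such a function is additive on direct sums. Put $\bar\phi=\ell+p_M$. This function on $\Gamma_{\mathbb R}$ is convex, positively homogeneous and piecewise linear, and $\bar\phi(\operatorname{ind}X)\le\phi(X)$. By Proposition 2.3, its value at a rational point $g$ is the minimum of $\phi(X)/N$ over all $N\ge1$ and all $X$ of index $Ng$. So $\bar\phi$ depends only on $\phi$.

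Any homomorphism $K_0(\mathcal C)\to\mathbb Q$ is admissible. So is $e(W,-)$ for any object $W$, because (2.3) gives
$$\epsilon(W,X)=\langle\operatorname{ind}X,F(W[1])\rangle+\epsilon(X,W[1]).\tag{3.1}$$

**Lemma.** *Let $U$ be any cluster tilting object. If $X$ is not rigid, there is a triangle $X\to Y\to X\to X[1]$ with $e(U,Y)<2e(U,X)$.*

*Proof:* Apply 2.2 to $U$. The morphisms $X\to X[1]$ killed by $\operatorname{Hom}(U,-)$ form a subspace of half the total dimension. Choose $\xi$ outside this subspace and complete it to a triangle. In the exact sequence
$$\operatorname{Hom}(U,X)\to\operatorname{Hom}(U,X[1])\to\operatorname{Hom}(U,Y[1])\to\operatorname{Hom}(U,X[1])$$
the first map is non-zero. ∎

**3.2. Proposition.** *Let $\phi_1,\dots,\phi_r$ be admissible and let $Y$ be any object. There are $N\ge1$ and a rigid object $X$ such that $\phi_j(X)\le N\phi_j(Y)$ for all $j$.*

*Proof:* The inequalities $\bar\phi_j(g)\le\phi_j(Y)$ define a rational polyhedron $R$, which contains $\operatorname{ind}Y$. Set $f=e(T,-)$. Since $\bar f\ge0$, it attains its minimum on $R$ at a rational point $g$. By 2.3 there is an object $X$ of index $Ng$ with $f(X)=N\bar f(g)$ and $\phi_j(X)=N\bar\phi_j(g)$ for all $j$.

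Suppose $X$ is not rigid. Lemma 3.1 gives an object $Y'$ with $f(Y')<2f(X)$ and $\phi_j(Y')\le2\phi_j(X)$. Then $(\operatorname{ind}Y')/2N$ is a point of $R$ where $\bar f$ is smaller than at $g$, a contradiction. ∎

**3.3. Proposition.** *Let $\phi$ be admissible. All vertices $X$ with $\phi(X)<0$ lie in one component of $\Delta$.*

*Proof:* Let $X_0,X_1$ be two such vertices. Complete $X_i$ to a cluster tilting object $U_i$, and set $f_i=e(U_i,-)$. Consider
$$R=\{(a_0,a_1)\in\mathbb R^2\mid \text{for some } g,\ \ \bar\phi(g)\le-1,\ \bar f_0(g)\le a_0,\ \bar f_1(g)\le a_1\}.$$
This is a rational polyhedron, contained in $\mathbb R_{\ge0}^2$ and stable under addition of $\mathbb R_{\ge0}^2$. Its boundary is a connected polygonal line with finitely many edges.

Say that $X$ *realizes* a point $a$ if $\phi(X)\le-N$ and $f_i(X)\le Na_i$ for some $N>0$. Any realized point lies in $R$. By 2.3, any rational point of $R$ is realized.

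Let $X,X'$ realize two points of the same edge, with constants $N,N'$. We claim that $X\oplus X'$ is rigid. On this edge some non-zero form $t_0a_0+t_1a_1$, with $t_i\ge0$, attains its minimum $m$ over $R$. If $X\oplus X'$ is not rigid, apply Lemma 3.1 to it, with $U=U_i$ and $t_i>0$. We get an object $Y$ with
$$\phi(Y)\le-2(N+N'),\qquad t_0f_0(Y)+t_1f_1(Y)<2(N+N')m.$$
Then $Y$ realizes a point where the form is less than $m$. This proves the claim.

Since $f_i(X_i)=0$, each $X_i$ realizes a boundary point of $R$. Follow the boundary from one of these points to the other, and realize each corner on the way. This gives a finite sequence of rigid objects from $X_0$ to $X_1$ in which consecutive terms have a rigid sum. Each term is non-zero, since $\phi$ is negative on it. ∎

**Remark.** Passing to a self-extension lowers the index in the dominance order of Qin [Q]. The sets $\{\bar\phi\le c\}$ are categorical analogues of the convex sets of Cheung, Magee and Nájera Chávez [CMN].

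## 4. The components of $\Delta$.

**4.1.** In 4.1 and 4.2 we assume that $K_0(\mathcal C)$ is finite. Then $\beta$ is invertible over $\mathbb Q$, and
$$\omega(g,g')=\langle g,\beta^{-1}g'\rangle$$
is a symplectic form on $\Gamma_{\mathbb Q}$. For arbitrary objects $W,X$ put
$$\Lambda_W(X)=\Lambda(W,X)=\omega(\operatorname{ind}W,\operatorname{ind}X)+\epsilon(W,X).$$
Up to normalization, this is the additive counterpart of the degree of the $R$-matrix in [KKKO] and of the tropical invariant of Cao [C].

**Lemma.** *(a) We have $\Lambda(W,X)+\Lambda(X,W)=e(W,X)$ and $\Lambda(X,W)=\Lambda(W[-1],X)$.*

*(b) The function $\Lambda_W$ is admissible for every object $W$.*

*Proof:* Claim (a) follows from (2.3) and the identity
$$\langle\operatorname{ind}X,FW\rangle=\omega(\operatorname{ind}X,\operatorname{ind}W+\operatorname{ind}W[-1]).$$
By (3.1), only the subadditivity needs a proof in (b). Given a triangle $X\to Y\to Z\to X[1]$, let $K$ be the image of $FY\to FZ$ and put $I=FZ/K$. Right exactness gives $\epsilon(W,Y)\le\epsilon(W,X)+\epsilon(W,K)$. The snake lemma gives an exact sequence
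$$\operatorname{Hom}_A(FW,I)\to E(W,K)\to E(W,FZ)\to E(W,I)\to0.$$
Hence, by (2.2),
$$\epsilon(W,Y)\le\epsilon(W,X)+\epsilon(W,Z)+\langle\operatorname{ind}W,I\rangle.$$
By (2.1) we also have
$$\omega(\operatorname{ind}W,\operatorname{ind}Y)=\omega(\operatorname{ind}W,\operatorname{ind}X+\operatorname{ind}Z)-\langle\operatorname{ind}W,I\rangle.$$
Add the last two formulas. ∎

**4.2.** Define open cones in $\Gamma_{\mathbb R}$ by
$$\mathcal K_W=\{g\mid\bar\Lambda_W(g)<0\},\qquad \mathcal K=\mathcal K(\mathcal C)=\bigcup_W\mathcal K_W,$$
where $W$ runs over all objects. Each $\mathcal K_W$ is convex. By Lemma 4.1 (a), a point $g$ lies in $\mathcal K_{W[-1]}$ if and only if
$$\omega(g,\operatorname{ind}W)<\langle g,Q\rangle\quad\text{for every quotient } Q \text{ of } FW.\tag{4.1}$$
Neither rigidity nor mutation enters this definition. We can now state our main result.

**Theorem.** *Assume that $K_0(\mathcal C)$ is finite. Let $X,Y$ be vertices of $\Delta$.*

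*(a) The index induces a bijection $\pi_0(\Delta)\to\pi_0(\mathcal K)$.*

*(b) If $\Lambda(X,Y)<0$, then $X$ and $Y$ lie in the same component.*

*(c) Every component of $\Delta$ is stable under the shift.*

*(d) If $X$ is not in the component of $T$, then $\operatorname{ind}X=\beta(\delta)$ with $0\le\delta\le[FX]$ coordinatewise.*

*(e) Suppose that $FX$ and $FY$ are non-zero. Let $X',Y'$ be any objects with $e(X,X')=e(Y,Y')=0$. If the dimension vectors of $F(X\oplus X')$ and $F(Y\oplus Y')$ are proportional, then $X$ and $Y$ lie in the same component.*

*Proof:* (a) Suppose $\mathcal K_W$ is not empty. Being open, it has a rational point. By 2.3 and 3.2, the function $\Lambda_W$ is negative on some rigid object, hence on some vertex. By 3.3 all such vertices lie in a single component $c(W)$.

If $\mathcal K_W$ meets $\mathcal K_{W'}$, the same argument gives a rigid object on which both $\Lambda_W$ and $\Lambda_{W'}$ are negative. It has a summand in $c(W)$ and a summand in $c(W')$, so $c(W)=c(W')$. We obtain a locally constant map $c:\mathcal K\to\pi_0(\Delta)$.

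Now let $U=\bigoplus_j U_j$ be a basic cluster tilting object, and put $u_j=\operatorname{ind}U_j$. By (2.3) we have $\Lambda(U_k,U_j)=\omega(u_k,u_j)$. Take a non-zero point $g=\sum_j a_ju_j$ with $a_j\ge0$. Convexity and Lemma 4.1 (a) give
$$\bar\Lambda_{U_k}(g)\le\sum_ja_j\Lambda(U_k,U_j)=\omega(u_k,g),$$
$$\bar\Lambda_{U_k[-1]}(g)\le\sum_ja_j\Lambda(U_k[-1],U_j)=-\omega(u_k,g).$$
Since the $u_k$ form a base, $\omega(u_k,g)\ne0$ for some $k$. Thus $g\in\mathcal K$, and the index defines a map $\pi_0(\Delta)\to\pi_0(\mathcal K)$.

This map is surjective, because each non-empty $\mathcal K_W$ is connected and contains the index of a vertex. For $g=u_j$ the formulas above give an object $W$ with $\Lambda_W(U_j)<0$. So $c(u_j)$ is the component of $U_j$, and the map is injective.

(b) Choose a triangle $Y\to Y'\to X^{\oplus a}\to Y[1]$ whose last map is given by a base of $\operatorname{Hom}(X,Y[1])$. Then $e(X,Y')=0$. Since $\Lambda(X,X)=0$, we also have $\Lambda_X(Y')\le\Lambda_X(Y)<0$.

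Apply 3.2 to $Y'$ and the functions $\Lambda_X$ and $e(X,-)$. A summand of the resulting rigid object is a vertex $Z$ with $\Lambda_X(Z)<0$ and $e(X,Z)=0$. So $Z$ is adjacent to $X$. By 3.3 it lies in the component of $Y$.

(c) Fix a cluster tilting object in the given component. Since $\omega$ is non-degenerate, it has summands $X,Y$ with $\Lambda(X,Y)<0$. Then $\Lambda(Y[-1],X)<0$. By (b), the vertex $Y[-1]$ lies in the component of $X$, which is that of $Y$. Since the shift permutes the components, it fixes this one.

(d) Put $\delta=\beta^{-1}(\operatorname{ind}X)$. We have $\delta_i=\Lambda(T_i,X)$, so $\delta\ge0$ by (b). By (c) the same argument applies to $X[-1]$, for which the corresponding vector is $[FX]-\delta$.

(e) Set $M=FX$, $g=\beta[M]$ and $g'=\beta[FX']$. We show that $g+g'\in\mathcal K_{X[-1]}$.

Since $X$ is rigid, (2.2) gives
$$\omega(g,\operatorname{ind}X)=-\langle\operatorname{ind}X,M\rangle=-\dim\operatorname{End}_A(M).$$
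Moreover $\langle g,M\rangle=0$ and $\operatorname{Hom}_A(F(X[-1]),M)=0$. So, for a proper submodule $L\subset M$,
$$-\langle g,M/L\rangle=\langle\operatorname{ind}X+\operatorname{ind}X[-1],L\rangle\le\dim\operatorname{Hom}_A(M,L)<\dim\operatorname{End}_A(M).$$
For $L=M$ the left side is zero, which is also less than $\dim\operatorname{End}_A(M)$. By (4.1) we get $\bar\Lambda_{X[-1]}(g)<0$.

Next, $g'$ is the index of $X'\oplus X'[-1]$. Hence Lemma 4.1 (a) gives
$$\bar\Lambda_{X[-1]}(g')\le\Lambda(X',X)+\Lambda(X'[-1],X)=e(X,X')=0.$$
By convexity, $g+g'\in\mathcal K_{X[-1]}$.

The same holds for $Y$. By the hypothesis, $\mathcal K_{X[-1]}$ meets $\mathcal K_{Y[-1]}$, so $c(X[-1])=c(Y[-1])$. By (b) and (c) these are the components of $X$ and $Y$. ∎

**Remark.** Claim (c) fails without the hypothesis on $K_0(\mathcal C)$. For the once-punctured torus the shift exchanges plain and notched arcs, and no plain arc is compatible with a notched one.

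**4.3.** We now drop the hypothesis on $K_0(\mathcal C)$. For a basic rigid object $U$, let $\mathcal C_U$ be the reduction of Iyama and Yoshino [IY]. It satisfies the assumptions of 1.2, and $\Delta(\mathcal C_U)$ is the link of $U$ in $\Delta$.

**Theorem.** *Suppose that $T[1]$ is reachable. Suppose also that $\mathcal K(\mathcal C_U)$ is connected for every reachable $U$, including $U=0$, such that $\mathcal C_U\ne0$ and $K_0(\mathcal C_U)$ is finite. Then every cluster tilting object of $\mathcal C$ is reachable.*

*Proof:* Fix a reachable $U$, and a reachable cluster tilting object $T'$ containing it. Let $m$ be the number of summands of $T'$ outside $U$. The shift is an automorphism of the mutation graph, so $T'$ is related to $T'[1]$ by mutations.

We first check that the same holds in $\mathcal C_U$. The endomorphism algebra $B$ of $T'$ in $\mathcal C_U$ is the quotient of $A'=\operatorname{End}(T')$ by the ideal generated by the idempotent of $U$. By [AIR], the cluster tilting objects of $\mathcal C$ and $\mathcal C_U$ correspond to the two-term silting complexes over $A'$ and $B$, compatibly with mutation.

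The functor $-\otimes_{A'}B$ preserves two-term silting complexes and is surjective on Grothendieck groups. If two such complexes share $n-1$ summands, their images therefore share at least $m-1$ distinct summands. So a mutation path from $A'$ to $A'[1]$ gives one from $B$ to $B[1]$.

Next we show that $\Delta(\mathcal C_U)$ is connected if $m\ge2$. If $K_0(\mathcal C_U)$ is finite, this is Theorem 4.2 (a). Otherwise choose a non-zero homomorphism $\rho:K_0(\mathcal C_U)\to\mathbb Q$. By 3.3 the vertices with $\rho<0$ lie in one component, and so do those with $\rho>0$. Both signs occur among the summands of $T'$ and of its shift in $\mathcal C_U$, so these two components coincide. Finally, every cluster tilting object has a summand with $\rho\ne0$, since its summands generate $K_0(\mathcal C_U)$.

We conclude by induction on $m$ that all cluster tilting objects containing $U$ are reachable. This is clear if $m\le1$. If $m\ge2$, consider the vertices $X$ of the link such that $U\oplus X$ is reachable. This set is not empty. By the induction hypothesis, it contains all neighbours of its elements. So it is the whole link, and the induction hypothesis gives the claim. Now take $U=0$. ∎

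The first hypothesis holds for the stable categories attached to unipotent cells of symmetric Kac-Moody groups, by [GLS]. The connectedness of the cones is the part which we leave open.

**4.4.** Let $\Pi$ be a preprojective algebra of type $D_{2l}$ ($l\geq 2$), $E_7$ or $E_8$, and let $\mathcal C$ be its stable module category. The simple modules $S_i$ are rigid and satisfy $S_i[3]\simeq S_i$. So $K_0(\mathcal C)$ is killed by $2$, and Theorem 4.2 applies. Let $\alpha_i$ denote the simple roots.

**Corollary.** *Let $X$ be an indecomposable non-projective rigid $\Pi$-module of dimension vector $d$. Let $s_i$ and $t_i$ be the multiplicities of $S_i$ in its socle and its top. Then $X$ lies in the component of a simple module, unless*
$$0\le(\alpha_i,d)\le2\min(s_i,t_i)\qquad\text{for all } i.$$

*Proof:* Put $\lambda_k=\Lambda(S_i[k],X)$ for $k\in\mathbb Z/3$. Lemma 4.1 (a) gives $\lambda_k+\lambda_{k-1}=e(S_i[k],X)$. For $k=1$ and $k=-1$ the right side is $s_i$ and $t_i$ respectively. For $k=0$ it is $s_i+t_i-(\alpha_i,d)$, by Crawley-Boevey's formula [CB]. Thus
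$$2\lambda_1=(\alpha_i,d),\qquad2\lambda_0=2s_i-(\alpha_i,d),\qquad2\lambda_{-1}=2t_i-(\alpha_i,d).$$
If one of these numbers is negative, apply Theorem 4.2 (b) and (c). ∎
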